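# The slices of $\Sigma^nH\underline{\mathbb Z}$ beyond the Klein four-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slone determined the slices of $\Sigma^nH\underline{\mathbb Z}$ for $C_2\times C_2$. We determine exactly which slices are nonzero for every finite group and every integer $n$. For $C_p\times C_p$, with $p$ any prime, we identify every slice in closed form. For every dihedral group, we show that each slice is a suspension of an Eilenberg–Mac Lane spectrum by an explicit virtual representation.

## 1. Introduction

Let $G$ be a finite group, and write $H\mathbb Z$ for the Eilenberg–Mac Lane $G$-spectrum of the constant Mackey functor. We use the regular slice filtration [HHR, U], with covers $P_m$, truncations $P^m$ and slices $P^m_m$.

### Known results

For $G=C_2\times C_2$, Slone [S] characterized the 2-slices and wrote every slice of $\Sigma^nH\mathbb Z$ in the form $\Sigma^VHM$. The slices lie in $[4n,n]$ for $n<0$ and in $[n,4(n-4)]$ for $n>5$. For $0\le n\le5$ the spectrum is itself a slice.

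There are analogous computations for odd cyclic $p$-groups [Y], for $C_{pq}$ [Gh], for dihedral groups of order $2p$ (Zou; see [GS]), and for $C_4$ and $Q_8$ [GS]. For $\mathbb F_2$-coefficients over the Klein group, see [GY, GK1]. To my knowledge, the Klein group is the only group of $p$-rank at least two for which all these slices were known.

For arbitrary $G$, Wilson [W] described the categories of slices, and Ghosh and Kumar [GK2] extended Slone's characterization of 2-slices. The strongest general result I know about $\Sigma^nH\mathbb Z$ is [GK1, Theorem A]. It expresses the dimensions of the first and last nonzero slices of $\Sigma^VHM$ through connectivities of geometric fixed points. It does not say which intermediate slices vanish.

### New results

Put $n'=n$ if $n<0$ and $n'=n-1$ if $n>0$. The $n$-slice of $\Sigma^nH\mathbb Z$ is always nonzero. By Lemma 1 below, any other nonzero $m$-slice satisfies
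$$mn>0,\qquad |m|>|n|.\tag{$*$}$$

Assume $(*)$. For a subgroup $Q$ whose order divides $m$, put $\varepsilon(Q)=|n|-|m|/|Q|$, and let $d(Q)$ be its minimal number of generators. Call such a $Q$ **admissible** if it is nontrivial of prime-power order and
$$\varepsilon(Q)\ge0\ \text{ if } n<0,\qquad \varepsilon(Q)\ge d(Q)+2\ \text{ if } n>0.$$

**Theorem A.** *Let $G$ be any finite group, and assume $(*)$. Then $P^m_m\Sigma^nH\mathbb Z\ne0$ if and only if $G$ has an admissible subgroup $Q$ satisfying one of the following:*

- (a) *$Q$ is cyclic and $m/|Q|\equiv n'\pmod 2$;*
- (b) *$Q$ is generalized quaternion and $|m|\ge2|n|+4$;*
- (c) *$Q$ is neither cyclic nor generalized quaternion, and $|m|\ge|n|+2$.*

**Corollary.** *Let $Q$ range over the nontrivial subgroups of prime-power order of $G\neq1$. For $n<0$, the lowest nonzero slice has dimension $n\max_Q|Q|$. For $n>0$, the highest has dimension*
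$$\max\bigl(n,\ \max_Q|Q|\,(n-d(Q)-2)\bigr).$$

Thus $\Sigma^nH\mathbb Z$ is always a slice for $0\le n\le3$. For $n=4$, it is a slice exactly when all elements of prime-power order have order at most 4. For $n=5$, it is a slice exactly when $G$ is an elementary abelian 2-group.

Next let $A=C_p\times C_p$, and let $L$ range over its $p+1$ subgroups of order $p$. We use the following notation.

- $\Theta=\bigoplus_L\lambda_L$, where $\lambda_L$ is a complex character with kernel $L$.
- $g$ is the Mackey functor with value $\mathbb F_p$ at $A$ and zero elsewhere.
- $R_r$, for $r\in\mathbb Z$, is the Mackey functor with $R_r(1)=0$, $R_r(L)=\mathbb F_p$, and $R_r(A)\subseteq\prod_L\mathbb F_p$ the projective Reed–Solomon code. This code consists of the values of the forms of degree $r$ on $A$ at chosen generators of the $L$. It is zero for $r<0$ and everything for $r\ge p$. Restrictions are the coordinate projections, and transfers are zero.
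- $\widehat H^i$ is the Mackey functor $H\mapsto\widehat H^i(H;\mathbb Z)$, and ${}^\vee$ denotes Pontryagin duality. By Lemma 7,
$$\widehat H^{2r}=R_r\oplus g^{\max(r-p,0)}\ \ (r\ge1),\qquad \widehat H^{2r+1}=g^{r}\ \ (r\ge0),\qquad \widehat H^{-i}=(\widehat H^i)^\vee.\tag{1}$$
- With $\tau$ denoting Postnikov truncation,
$$J_s=\begin{cases}\tau_{\ge-s}F(EA_+,H\mathbb Z)&s\ge0,\\ \tau_{\le\max(0,-s-2)}(EA_+\wedge H\mathbb Z)&s<0.\end{cases}$$

Call an $m$ satisfying $(*)$ **inner** if $pn\le m<n$ or $n<m\le p(n-3)$, and **outer** otherwise.

**Theorem B.** *Let $G=C_p\times C_p$, and let $n<0$ or $n\ge3$. The slice $P^m_m\Sigma^nH\mathbb Z$ is as follows, and is zero in all cases not listed.*

1. *If $m=kp^2$ is inner, it is $\Sigma^{k\rho}H(\widehat H^{n'-m})$.*

2. *Suppose $m=p\ell$ is inner, $p\nmid\ell$ and $\ell\equiv n'\pmod2$. Let $a$ be the integer with $a\equiv\ell\pmod 2$ and $|a-\ell/p|<1$. Put $V=a+\frac{\ell-a}2\Theta$ and $r=\frac12(n'-\dim V)$. The slice is $\Sigma^VHR_r$ if $a>\ell/p$, and $\Sigma^VHR_{-r}^\vee$ if $a<\ell/p$.*

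3. *If $m=kp^2$ is outer, it is $\Sigma^kHg^\mu$, where $\mu$ is the coefficient of $x^{|n|-|k|}$ in*
$$\frac{1+(p-1)x}{(1-x)(1-x^2)}\quad(n<0),\qquad \frac{x^4(p-1+x)}{(1-x)(1-x^2)}\quad(n>0).$$

4. *If $m=n$, it is $\Sigma^{n+c(\Theta-2p-2)}J_s$. Here $q(h)=\lceil n/h\rceil$ for $n<0$ and $q(h)=\lfloor n/h\rfloor+2$ for $n\geq 3$, and*
$$\alpha=n-q(p^2),\quad\beta=n-q(p),\quad c=\lfloor\alpha/2\rfloor-\lfloor\beta/2\rfloor,\quad s=\alpha-2(p+1)c.$$

The Klein group is also dihedral. For $O(2)$, let $\sigma$ be the determinant, and let $\lambda(j)$ be the two-dimensional representation of rotation weight $j$, with $\lambda(0)=1+\sigma$. Define $\Lambda_j$ for all $j\in\mathbb Z$ by $\Lambda_0=0$ and $\Lambda_j-\Lambda_{j-1}=\lambda(j)$. For cyclic groups these sums appear in [Y].

Let $N$ be a Mackey functor and $\mathcal S$ a conjugation-closed set of subgroups. Write $N_{\mathcal S}$ for the largest subfunctor whose value at each $H\in\mathcal S$ is generated by transfers of its values at proper subgroups of $H$. Put
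$$N[V,m]=N_{\{H:\ \dim V^H<m/|H|\}}\big/N_{\{H:\ \dim V^H\le m/|H|\}}.$$

**Theorem C.** *Let $G\subset O(2)$ be cyclic or dihedral of any order. Let $n\neq0$, and suppose that $m=n$ or that $(*)$ holds. Put $\nu=n$ if $m\le n$ and $\nu=n-1$ if $m>n$. Put*
$$V=\sigma+\Lambda_{\lfloor m/2\rfloor}\quad(\nu\text{ odd}),\qquad V=\Lambda_m-\Lambda_{\lfloor m/2\rfloor}\quad(\nu\text{ even}).$$
*Then $P^m_m\Sigma^nH\mathbb Z\simeq\Sigma^VH(N[V,m])$, where $N=\underline\pi_{V-n}H\mathbb Z$.*

Theorem A decides vanishing, but does not identify the nonzero slices for arbitrary $G$. In Theorem C, the coefficients are a specified subquotient of the Bredon (co)homology of a representation sphere, which we do not decompose further.

## 2. Tools

The notations $X\ge m$ and $X\le m$ refer to the slice filtration. We call a spectrum *$x$-connective* if its homotopy vanishes in degrees $<x$, and *$x$-truncated* if it vanishes in degrees $>x$. The slice tower commutes with restriction to subgroups.

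Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put
$$\Phi^HX=(\widetilde E\mathcal P_H\wedge X)^H,\qquad \Psi^HX=F(\widetilde E\mathcal P_H,X)^H.$$
Suspension by $V$ shifts both functors by $\dim V^H$. The cofibre sequence $E\mathcal P_{H+}\to S^0\to\widetilde E\mathcal P_H$ and induction on $H$ give two standard facts.

**(F1)** $X$ is 0-connective if and only if every $\Phi^HX$ is. In that case $\pi_0\Phi^HX$ is $\pi_0^HX$ modulo proper transfers. Dually, $X$ is 0-truncated if and only if every $\Psi^HX$ is.

**(F2)** If $X$ is 1-connective on all proper subgroups of $H$, then $\pi_0^HX\cong\pi_0\Phi^HX$. If it is $(-1)$-truncated on them, then $\pi_0^HX\cong\pi_0\Psi^HX$.

**Lemma 1.** *We have $X\ge m$ if and only if each $\Phi^HX$ is $(m/|H|)$-connective. We have $X\le m$ if and only if each $\Psi^HX$ is $(m/|H|)$-truncated.*

*Proof.* The first statement is [HY, Theorem A]. For the second, recall that slice cells restrict to slice cells. So $X\le m$ means that $\Sigma^{-k\rho_H}X|_H$ is $(-1)$-truncated whenever $k|H|>m$. By (F1), this says that $\pi_j\Psi^KX=0$ whenever $K\le H$, $k|H|>m$ and $j\ge k[H:K]$. The conditions with $H=K$ imply the others, and they are the stated ones. ∎

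When $|H|$ divides $m$, put $\Pi(H)=\pi^H_{(m/|H|)\rho_H}X$.

**Lemma 2.** *If $m=k|G|$, then $P^m_mX\simeq\Sigma^{k\rho}H\underline\pi_{k\rho}X$. In general, $P^m_mX\neq0$ if and only if some $\Pi(H)\ne0$.*

*Proof.* For $m=k|G|$, Lemma 1 and (F1) identify $P_m$ and $P_{m+1}$ with the 0- and 1-connective covers, shifted by $k\rho$. This gives the first statement. Applying it to subgroups shows that $X$ and $P^m_mX$ have the same groups $\Pi(H)$. If all of these vanish, then $P^m_mX$ restricts to zero on every subgroup of order dividing $m$. It is then $\le m-1$, and hence zero. ∎

The next lemma extends arguments of [HY] for $C_p$ and of [U] for $\Sigma^{\pm1}HM$.

**Lemma 3.** *Let $V\in RO(G)$. Suppose that each $H$ with $X|_H\not\simeq0$ satisfies one of:*

- (i) *$\bigl|\dim V^H-m/|H|\bigr|<1$;*
- (ii) *$\dim V^H=m/|H|+1$, and $\Pi(H)$ is generated by proper transfers.*

*Then $P^m_mX\simeq\Sigma^VH(N[V,m])$, where $N=\underline\pi_VX$.*

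*Proof.* Let $\mathcal C_{\mathcal S}$ be the class of $Y$ such that $\Phi^HY$ is $(\dim V^H)$-connective for all $H$, and $(\dim V^H+1)$-connective for $H\in\mathcal S$. By (F1), this means that $\Sigma^{-V}Y$ is 0-connective and that $M=\underline\pi_VY$ satisfies $M_{\mathcal S}=M$.

Such Mackey functors are closed under quotients and extensions, so they have no nonzero maps to $N/N_{\mathcal S}$. Hence the universal map to $X$ from $\mathcal C_{\mathcal S}$ is the cover $X_{\mathcal S}\to X$ whose $\underline\pi_{V+j}$ is $\underline\pi_{V+j}X$ for $j>0$, is $N_{\mathcal S}$ for $j=0$, and is zero for $j<0$.

Let $\mathcal S\subseteq\mathcal T$ be the two sets in the definition of $N[V,m]$. All the covers in question vanish on any subgroup on which $X$ vanishes, so we may ignore those subgroups.

At the remaining subgroups, the conditions defining $\mathcal C_{\mathcal T}$ are those for being $\ge m+1$. Thus $X_{\mathcal T}\simeq P_{m+1}X$.

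The conditions defining $\mathcal C_{\mathcal S}$ are those for being $\ge m$, except that case (ii) also requires $\pi_{m/|H|}\Phi^H=0$. For $P_mX$, this group is $\Pi(H)$ modulo proper transfers, which is zero. Thus $P_mX\in\mathcal C_{\mathcal S}$ and $X_{\mathcal S}\ge m$, so $X_{\mathcal S}\simeq P_mX$. The slice is the cofibre of $X_{\mathcal T}\to X_{\mathcal S}$, as claimed. ∎

Let
$$\mathsf f=EG_+\wedge H\mathbb Z\longrightarrow\mathsf b=F(EG_+,H\mathbb Z)\longrightarrow\mathsf t$$
be the Tate cofibre sequence [GM]. Then $\underline\pi_{-i}\mathsf t=\widehat H^i$. If $V$ is orientable, the Thom isomorphism identifies $\Sigma^V$ with $\Sigma^{\dim V}$ on all three spectra. Comparisons of the following kind go back to Ullman's thesis.

**Lemma 4.** *Let $G$ be a $p$-group. Then*
$$P^m_m\Sigma^nH\mathbb Z\simeq P^m_m\Sigma^{n'}\mathsf t$$
*if $p(n-2)<m<n<0$ or $0<n<m<p(n-1)$. The $n$-slice of $\Sigma^nH\mathbb Z$ is $P_n\Sigma^n\mathsf b$ for $n<0$, and $P^n\Sigma^n\mathsf f$ for $n\ge3$.*

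*Proof.* A map whose cofibre is $\le m-1$ is a $P_m$-equivalence. A map whose fibre is $\ge m+1$ is a $P^m$-equivalence. By Lemma 1, $\Sigma^n\mathsf f\ge n$ and $\Sigma^n\mathsf b\le n$.

Let $n<0$. Since $H^1(-;\mathbb Z)=0$, the cofibre of $\Sigma^nH\mathbb Z\to\Sigma^n\mathsf b$ is $(n-2)$-truncated. Its underlying spectrum is trivial, so it is $\le p(n-2)$. The fibre of $\Sigma^n\mathsf b\to\Sigma^n\mathsf t$ is $\ge n$. This proves the claims for $n<0$.

Let $n>0$. The fibre of $\Sigma^n\mathsf f\to\Sigma^nH\mathbb Z$ is $(n-1)$-connective with trivial underlying spectrum, so it is $\ge p(n-1)$. The cofibre of $\Sigma^{n-1}\mathsf t\to\Sigma^n\mathsf f$ is $\le n$. Finally, $n<p(n-1)$ when $n\ge3$. ∎

## 3. Three computations

We compute Bredon homology with constant coefficients from the invariants of the cellular chain complex. We compute Bredon cohomology from the coinvariants, that is, from the orbit space.

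**Proposition 5.** *If $|Q|$ has two distinct prime divisors, then $\Phi^QH\mathbb Z\simeq\Psi^QH\mathbb Z\simeq0$. If $Q$ is a $p$-group with $d(Q)=d\ge1$, the homotopy groups of both spectra are $\mathbb F_p$-vector spaces, and*
$$\sum_j\dim\pi_j\Phi^QH\mathbb Z\;x^j=\frac1{1-x^2}\prod_{i=1}^{d-1}\frac{1+(p^i-1)x}{1-x},$$
$$\sum_j\dim\pi_{-j}\Psi^QH\mathbb Z\;x^j=\frac{x^{d+2}}{1-x^2}\prod_{i=1}^{d-1}\frac{p^i-1+x}{1-x}.$$
*In particular, for $d\ge2$ the coefficients are nonzero exactly for $j\ge0$ and for $j\ge d+2$, respectively.*

The first formula is known from [HK, K]. The second is related to Swartz's work on quotients of spheres [Sw]. We prove them together.

*Proof.* The modules $\widetilde E\mathcal P_Q\wedge H\mathbb Z$ and $F(\widetilde E\mathcal P_Q,H\mathbb Z)$ vanish on each proper subgroup $K$. Their homotopy is therefore killed by every index $[Q:K]$. This proves the vanishing and torsion statements.

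Let $\bar Q\cong C_p^d$ be the Frattini quotient. A subgroup is proper exactly when its image in $\bar Q$ is proper, so we may replace $Q$ by $\bar Q$. For a based $\bar Q$-complex $Y$, let $h(Y)$ and $h'(Y)$ be the mod $p$ Poincaré series of the homology of the invariants and the coinvariants of its reduced chain complex. Let $h_d$ and $h'_d$ be their values on $\widetilde E\mathcal P_{\bar Q}$, with $h_0=h_0'=1$.

Fix $C\le\bar Q$ of order $p$, and let $K_1,\dots,K_u$ be its complements, where $u=p^{d-1}$. Put
$$Y_0=\widetilde E\mathcal P_{\bar Q/C},\qquad Y_i=Y_{i-1}\wedge\widetilde E(\bar Q/K_i).$$
Every maximal subgroup contains $C$ or is some $K_i$, so $Y_u=\widetilde E\mathcal P_{\bar Q}$.

The inclusion $Y_0\to Y_{i-1}$ is a $K_i$-equivalence, since both spaces restrict to $\widetilde E\mathcal P_{K_i}$. We obtain cofibre sequences
$$Z_i:=E(\bar Q/K_i)_+\wedge Y_0\longrightarrow Y_{i-1}\longrightarrow Y_i,$$
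in which the first map factors through $Y_0$. The Künneth formula for $\bar Q=C\times K_i$ gives $h(Z_i)=h_{d-1}/(1-x)$ and $h'(Z_i)=h'_{d-1}/(1-x)$.

On invariants, $Z_i\to Y_0$ is zero mod $p$, because the augmentation sends the norm element of $C$ to $p$. Hence
$$h_d=h_{d-1}\Bigl(1+\frac{ux}{1-x}\Bigr).$$

On orbit spaces, $Y_0\to Y_1$ is the smash product of $Y_0/\bar Q$ with the null map $S^0\to\widetilde EC/C\simeq\Sigma BC$. So $Z_i\to Y_{i-1}$ is null on orbit spaces for $i\ge2$, and
$$h'_d=h'_{d-1}\,\frac{x^2+(u-1)x}{1-x}.$$

The integral groups are killed by $p$. By universal coefficients, the required series are $h_d/(1+x)$ and $xh_d'/(1+x)$. ∎

The Corollary follows at once from Lemma 1 and Proposition 5.

**Lemma 6.** *Let $C\ne1$ be a cyclic $p$-group, $\kappa\ge1$ and $D=\kappa|C|$. For $j<D$:*

- *$\widetilde H_j^C(S^{\kappa\rho};\underline{\mathbb Z})\ne0$ exactly when $j-\kappa\in\{0,2,4,\dots\}$;*
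- *$\widetilde H^j_C(S^{\kappa\rho};\underline{\mathbb Z})\ne0$ exactly when $j-\kappa\in\{3,5,7,\dots\}$.*

*In degree $D$, the homology vanishes if $D-\kappa$ is odd, and the cohomology is generated by transfers from the trivial group.*

*Proof.* Use the standard cell structure. It has one fixed cell in dimension $\kappa$, and one non-fixed orbit of cells in each dimension $\kappa<j\le D$. The top cells are free, which gives the last assertion.

The invariant and coinvariant complexes each have one $\mathbb Z$ in every degree from $\kappa$ to $D$, and are rationally exact below $D$. So in both, $\partial_j\ne0$ exactly when $j-\kappa$ is odd.

The full cellular complex mod $p$ is exact below $D$, and its terms above degree $\kappa$ have dimension divisible by $p$. Thus the kernel and image of each $\partial_j$, for $\kappa<j\le D$, have dimension $\equiv\pm1\pmod p$ and are nonzero.

Each module $\mathbb F_p[C/K]$ has simple socle and simple head. So every $\partial_j$ vanishes mod $p$ on invariants. On coinvariants, $\partial_j$ vanishes mod $p$ unless it is surjective, which happens only for the augmentation $\partial_{\kappa+1}$. The lemma follows. ∎

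**Lemma 7.** *Formula (1) holds for $A=C_p\times C_p$. For every $r\in\mathbb Z$, the quotient of $\widehat H^{2r}$ by the common kernel of the restrictions from $A$ to the subgroups $L$ is $R_r$.*

*Proof.* By Künneth, $H^{2r}(A;\mathbb Z)=\mathrm{Sym}^r(A^*)$ for $r\ge1$, and $H^{2r+1}(A;\mathbb Z)=\mathbb F_p^r$. Restriction to $L$ is evaluation of forms, so it is onto. Since $\mathrm{tr}\circ\mathrm{res}=p$, transfers vanish in positive degrees. The common kernel of the restrictions therefore splits off as a sum of copies of $g$.

Tate duality exchanges restriction and transfer. It gives the negative degrees, where restrictions consequently vanish. In degree zero, the image of $\mathbb Z/p^2\to\prod_L\mathbb F_p$ is the diagonal. ∎

## 4. Proof of Theorem A

We use three standard facts (see [B] for the first two).

- A $p$-group with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion.
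- Generalized quaternion groups have no integral cohomology in odd degrees.
- The regular representation of a noncyclic $p$-group is orientable.

Take $X=\Sigma^nH\mathbb Z$. Then $\Pi(H)$ is the Bredon homology (for $n<0$) or cohomology (for $n>0$) of $S^{(|m|/|H|)\rho_H}$ in degree $|n|$. It is detected on the Sylow subgroups of $H$, and $\Pi(1)=0$. By Lemma 2, we must decide whether $\Pi(P)\ne0$ for some nontrivial subgroup $P$ of prime-power order dividing $m$.

By Lemma 6, **a cyclic $P$ has $\Pi(P)\neq0$ exactly when it is admissible and satisfies (a).**

### Reduction to admissible subgroups

Put $Y=\Sigma^{-(m/|P|)\rho_P}X|_P$. For $K\le P$ we have
$$\Phi^KY=\Sigma^{-\varepsilon(K)}\Phi^KH\mathbb Z\quad(n<0),\qquad \Psi^KY=\Sigma^{\varepsilon(K)}\Psi^KH\mathbb Z\quad(n>0).$$
If $K$ is not admissible, including when $K=1$, these spectra are respectively 1-connective and $(-1)$-truncated, by Proposition 5 and $(*)$. Hence, by (F1) and (F2), if no proper subgroup of $P$ is admissible, then
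$$\Pi(P)\cong\pi_{\varepsilon(P)}\Phi^PH\mathbb Z\quad(n<0),\qquad \Pi(P)\cong\pi_{-\varepsilon(P)}\Psi^PH\mathbb Z\quad(n>0).\tag{2}$$
In particular, **a noncyclic minimal admissible subgroup has $\Pi\ne0$.**

Inside $P$, passing to an overgroup of index $p$ raises $\varepsilon$ by at least one and $d$ by at most one. So admissibility passes to overgroups in $P$. If $P$ is not admissible, then none of its subgroups is, and (F1) gives $\Pi(P)=0$.

### Sufficiency

Let $Q$ be admissible and satisfy (b) or (c). Choose a minimal admissible $C\le Q$. We are done unless $C$ is cyclic and fails the parity condition in (a). Assume this, and write $|C|=p^j$. If $n>0$, then $\varepsilon(C)$ is even, so $\varepsilon(C)\ge4$.

It follows that every 2-generated subgroup of $Q$ of order $p^j$ is admissible. No subgroup of smaller order is admissible, by comparison with the subgroup of $C$ of that order. So it suffices to find a noncyclic 2-generated subgroup of $Q$ of order $p^j$.

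If $j\ge3$, take a maximal cyclic subgroup of $Q$ containing $C$, and a subgroup $Q'$ containing that one with index $p$. Then $Q'$ is noncyclic and metacyclic, so all its subgroups are 2-generated. It contains $C_p\times C_p$ or $Q_8$, and we enlarge this subgroup inside $Q'$ to one of order $p^j$. If $j=2$ and $Q$ is not generalized quaternion, take $C_p\times C_p$.

Two cases remain, and we treat them directly.

*Case $j=1$.* Here $Q$ is not generalized quaternion, since an admissible $C_2$ forces $|m|\le2|n|$. So $Q$ contains $A\cong C_p\times C_p$. Admissibility of $C$ puts $m$ in the range of Lemma 4, whence
$$\Pi(A)=\widehat H^{n'-m}(A;\mathbb Z).$$
This is nonzero by (1), because $|n'-m|\ge2$.

*Case $j=2$, with $Q$ generalized quaternion.* Take $Q_8\le Q$, with centre $Z$, and put $A=Q_8/Z$ and $\kappa=|m|/8$. The sphere $S^{\kappa\rho_{Q_8}}$ is obtained from $S^{\kappa\rho_A}$ by attaching cells of dimension greater than $|m|/2\ge|n|+2$. So $\Pi(Q_8)$ equals the group $\Pi(A)$ formed with $m/2$ in place of $m$. Subgroups of order two are admissible for $m/2$, so the calculation of the previous case shows that this group is nonzero.

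### Necessity

Suppose $\Pi(P)\ne0$, so that $P$ is admissible. We may assume that $P$ is noncyclic and satisfies neither (b) nor (c). We will find an admissible subgroup satisfying (a), or reach a contradiction. Note that $p^2\mid m$. If $n>0$, then admissibility gives $n\ge5$.

*Case 1: $P$ is not generalized quaternion, so $|m|=|n|+1$.* If $n<0$, Lemma 4 gives $\Pi(P)=H^1(P;\mathbb Z)=0$, a contradiction. If $n>0$, then $\varepsilon(C_p)=m-m/p-1$. This is odd, and it is at least 3 because $m\ge6$. So $C_p$ satisfies (a).

*Case 2: $P$ is generalized quaternion, so $8\mid m$ and $|m|\le2|n|+2$.* Let $Z$ be its centre.

If $n<0$, Lemma 4 gives $\Pi(P)=H^{n-m}(P;\mathbb Z)$, so $n$ is even. Then $\varepsilon(Z)$ is even and at least $-1$. So $Z$ is admissible and satisfies (a).

If $n>0$ is odd, then $\varepsilon(C_4)=n-m/4$ is odd. It equals $n-2\ge3$ when $m=8$, and is at least $m/4-1\ge3$ when $m\ge16$. So $C_4$ satisfies (a).

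Finally, let $n>0$ be even, so that $m/2\le n\le m-2$. Write $(m/|P|)\rho_P=W\oplus U$, where $W$ is the $Z$-fixed part. Both summands have dimension $m/2$, the representation $W$ is orientable, and $P$ acts freely on $S(U)$. The cofibre sequence $S^W\to S^{W\oplus U}\to\Sigma S^W\wedge S(U)_+$ gives an exact sequence
$$H^{n-1-m/2}(S(U)/P;\mathbb Z)\to\Pi(P)\to\widetilde H^n(S^W/P;\mathbb Z).$$

The degree on the left is odd and less than $\dim S(U)$. So the left group is a cohomology group of $P$ in odd degree, and vanishes. The right group is zero for $n>m/2$. For $n=m/2$, the last part of Lemma 4, applied to $P/Z$, identifies it with $H_0(P/Z;\mathbb Z)=\mathbb Z$.

Thus $\Pi(P)$ is torsion-free. It is also killed by $|P|$, since $\Pi(1)=0$. So $\Pi(P)=0$, a contradiction. ∎

## 5. Proof of Theorem B

The vanishing in the unlisted cases follows from Theorem A.

**Part 1** follows from Lemmas 2 and 4.

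**Part 2.** By Lemma 4, we may replace $\Sigma^nH\mathbb Z$ by $\Sigma^{n'}\mathsf t$, whose underlying spectrum is trivial. We have $\dim V^L=\ell$ and $\dim V^A=a$. So Lemma 3 applies, with $N=\widehat H^{2r}$.

Since $N(1)=0$, the value at $L$ of a subfunctor is generated by proper transfers exactly when it is zero. If $a>\ell/p$, then $N[V,m]$ is $N$ modulo the common kernel of the restrictions from $A$. This is $R_r$ by Lemma 7. If $a<\ell/p$, then $N[V,m]$ is the subfunctor generated by the groups $N(L)$. By Tate duality and Lemma 7, this is $R_{-r}^\vee$.

**Part 3.** No proper subgroup is admissible, so $\underline\pi_{k\rho}\Sigma^nH\mathbb Z$ is concentrated at $A$. Its value is given by (2) and Proposition 5 with $d=2$. Now use Lemma 2 and $\Sigma^{k\rho}Hg\simeq\Sigma^kHg$.

**Part 4.** Comparing homotopy Mackey functors, and using $\widehat H^{-1}=0$, shows that $J_s$ is the fibre of $\mathsf b\to\tau_{\le-s-1}\mathsf t$. So there are cofibre sequences
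$$\mathsf f\to J_s\to\tau_{\ge-s}\mathsf t,\qquad J_s\to\mathsf b\to\tau_{\le-s-1}\mathsf t.$$
For $H\ne1$ we have $\Phi^H\mathsf f\simeq\Psi^H\mathsf b\simeq0$. Hence $\Phi^HJ_s$ is $(-s)$-connective and $\Psi^HJ_s$ is $(-s-2)$-truncated.

The Tate cohomology of $L$ vanishes in odd degrees. So at $L$ these two bounds can be replaced by $-2\lfloor s/2\rfloor$ and $-2\lfloor s/2\rfloor-3$, respectively.

Put $Y=\Sigma^{n+c(\Theta-2p-2)}J_s$. The choices of $c$ and $s$ give
$$n-2(p+1)c-s=q(p^2),$$
$$n-2pc-2\lfloor s/2\rfloor=n-2\lfloor\beta/2\rfloor\in\{q(p),\,q(p)+1\}.$$
Therefore, for every $H\ne1$,
$$\Phi^HY\text{ is }q(|H|)\text{-connective},\qquad\Psi^HY\text{ is }(q(|H|)-2)\text{-truncated}.\tag{3}$$
The Thom isomorphism supplies underlying equivalences $\Sigma^n\mathsf f\to Y\to\Sigma^n\mathsf b$.

If $n<0$, then (3) and Lemma 1 show that $Y\ge n$ and that the cofibre of $Y\to\Sigma^n\mathsf b$ is $\le n-1$. Thus $Y\simeq P_n\Sigma^n\mathsf b$.

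If $n\ge3$, they show that $Y\le n$ and that the fibre of $\Sigma^n\mathsf f\to Y$ is $\ge n+1$. Thus $Y\simeq P^n\Sigma^n\mathsf f$.

In both cases Lemma 4 finishes the proof. ∎

**Example.** For $C_3\times C_3$, the nonzero slices of $\Sigma^{-4}H\mathbb Z$ are:

| $m$ | $P^m_m$ |
|---|---|
| $-4$ | $\Sigma^{-4}\tau_{\le2}(EA_+\wedge H\mathbb Z)$ |
| $-6$ | $\Sigma^{-\Theta}HR_2$ |
| $-9$ | $\Sigma^{-1}Hg^2$ |
| $-12$ | $\Sigma^{-2-\Theta}HR_{-3}^\vee$ |
| $-18$ | $\Sigma^{-2}Hg^4$ |
| $-27$ | $\Sigma^{-3}Hg^3$ |
| $-36$ | $\Sigma^{-4}Hg$ |

**Comparison with $p=2$.** In Slone's notation, $R_0=\underline m$ and $R_1=\underline{mg}$. Also $R_r=\phi^*_{LDR}\underline{\mathbb F}_2$ for $r\ge2$, and $R_r=\phi^*_{LDR}\underline f$ for $r<0$. In the arXiv source of [S], two general formulas for slices of dimension $\equiv2\pmod4$ display $\phi^*_{LDR}\underline{\mathbb F}_2$ or its dual where we obtain $\phi^*_{LDR}\underline f$. Our formula agrees with the worked examples there. For instance,
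$$P^{10}_{10}\Sigma^8H\mathbb Z\simeq\Sigma^{2\rho+1}HR_{-1}\simeq\Sigma^{\rho+3}H\phi^*_{LDR}\underline{\mathbb F}_2.$$

**Slone's form $\Sigma^WHM$ fails for $p\ge5$.** For these primes, the $(-3)$-slice of $\Sigma^{-3}H\mathbb Z$ is $\Sigma^{-3}J_{-3}$. Suppose $J_{-3}\simeq\Sigma^WHM$. Then $\dim W=0$, and all $\dim W^H$ are even. Checking on irreducible representations gives
$$\sum_L\dim W^L=p\dim W^A+\dim W.$$
Since $\pi_1\Psi^LJ_{-3}=H_1(L;\mathbb Z)\ne0$, we have $\dim W^L\ge2$. Since $\pi_3\Phi^AJ_{-3}=\widehat H^{-3}(A;\mathbb Z)\ne0$, we have $\dim W^A\le2$. This gives $2(p+1)\le2p$, a contradiction.

## 6. Proof of Theorem C

We check the hypotheses of Lemma 3. Let $H\le G$ have rotation subgroup of order $k$. Then $\dim\Lambda_j^H$ is $\lfloor j/k\rfloor$ if $H$ contains a reflection, and $2\lfloor j/k\rfloor$ otherwise. Put $x=m/2k$. Since $\lfloor2x\rfloor-\lfloor x\rfloor=\lfloor x+\frac12\rfloor$, the dimensions $\dim V^H$ are:

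| | $\nu$ odd | $\nu$ even |
|---|---|---|
| $H$ contains a reflection | $\lfloor x\rfloor$ | $\lfloor x+\frac12\rfloor$ |
| $H$ consists of rotations | $2\lfloor x\rfloor+1$ | $2\lfloor x+\frac12\rfloor$ |

In the first row $m/|H|=x$, so (i) holds. In the second row $m/|H|=2x$. There (i) holds unless $m/|H|$ is an integer of parity opposite to $\nu$, in which case $\dim V^H=m/|H|+1$. It remains to show that $\Pi(H)$ is then generated by proper transfers.

- If $H=1$, the parity condition forces $m\ne n$, so $\Pi(H)=0$.
- If $|H|$ has two distinct prime divisors, transfers from Sylow subgroups generate $\Pi(H)$, because the Mackey functor is cohomological.
- If $H$ is a nontrivial cyclic $p$-group, apply Lemma 6. For $n<0$, and for $m>n>0$, the parity condition gives $\Pi(H)=0$. For $m=n>0$, the group $\Pi(H)$ is generated by transfers from the trivial subgroup.

So (ii) holds, and Lemma 3 gives the theorem. ∎

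## References

- [B] K. Brown, *Cohomology of Groups*, Springer, 1982.
- [Gh] S. Ghosh, *Slice filtration of certain $C_{pq}$-spectra*, New York J. Math. 28 (2022), 1399–1418.
- [GK1] S. Ghosh, A. Kumar, *Klein four slices of the representation suspensions of $H\underline{\mathbb F}_2$*, arXiv:2611.20547.
- [GK2] S. Ghosh, A. Kumar, *Characterizing 2-slices over finite groups*, arXiv:2611.32512.
- [GM] J. Greenlees, J. P. May, *Generalized Tate cohomology*, Mem. Amer. Math. Soc. 113 (1995).
- [GS] B. Guillou, C. Slone, *The slices of quaternionic Eilenberg–Mac Lane spectra*, arXiv:2204.03127.
- [GY] B. Guillou, C. Yarnall, *The Klein four slices of $\Sigma^nH\underline{\mathbb F}_2$*, arXiv:1808.05547.
- [HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016), 1–262.
- [HK] J. Holler, I. Kriz, *On the coefficients of $(\mathbb Z/p)^n$-equivariant ordinary cohomology with coefficients in $\mathbb Z/p$*, arXiv:2002.05284.
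- [HY] M. Hill, C. Yarnall, *A new formulation of the equivariant slice filtration with applications to $C_p$-slices*, Proc. Amer. Math. Soc. 146 (2018), 3605–3614.
- [K] S. Kriz, *Notes on equivariant homology with constant coefficients*, arXiv:2011.10622.
- [S] C. Slone, *Klein four 2-slices and the slices of $\Sigma^{\pm n}H\underline{\mathbb Z}$*, Math. Z. 301 (2022), 3895–3938; arXiv:2106.02767.
- [Sw] E. Swartz, *Matroids and quotients of spheres*, Math. Z. 241 (2002).
- [U] J. Ullman, *On the slice spectral sequence*, Algebr. Geom. Topol. 13 (2013), 1743–1755; and *On the regular slice spectral sequence*, Ph.D. thesis, MIT, 2013.
- [W] D. Wilson, *On categories of slices*, arXiv:1711.03472.
- [Y] C. Yarnall, *The slices of $S^n\wedge H\underline{\mathbb Z}$ for cyclic $p$-groups*, Homology Homotopy Appl. 19 (2017), 1–22.
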